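\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\ch{\mathcal{H}}
\def\IF{\textsc{Insert\-Front}}
\def\IRR{\textsc{Insert\-Rear}}
\def\DF{\textsc{Delete\-Front}}
\def\DRR{\textsc{Delete\-Rear}}
\def\CON{\textsc{Concatenate}}
\def\HTR{\textsc{Hull\-Tree\-Retrieval}}

\title{Optimal Subpath Convex Hulls for Dynamic Simple Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex hulls of simple paths in the plane whose vertices are inserted and deleted at the two ends. We give a deterministic linear-space data structure with $O(1)$ worst-case update time that, for any subpath of $m$ vertices, returns a balanced search tree of its convex hull in $O(\log m)$ worst-case time. Two paths can also be concatenated in $O(1)$ amortized time. We prove that the retrieval time is optimal and that the amortization for concatenation is unavoidable. The best previous structure with constant update time, by Brewer, Brodal, and Wang [SoCG 2024], handles only the whole path of $n$ vertices, needs $O(\log n\log\log n)$ time to produce the tree, and does not concatenate. Our result is new for a static path as well: the best previous structure for subpaths, by Wang [SoCG 2020], must sort the vertices and has query time $O(\log n)$, whereas ours is built in $O(n)$ time.
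\end{abstract}

\section{Introduction}

The convex hull of $n$ points in the plane takes $\Theta(n\log n)$ time to compute, but linear time suffices when the points are the vertices of a simple path~\cite{GY,Melkman}. A similar gap appears when the points change. Under arbitrary insertions and deletions, Overmars and van Leeuwen~\cite{OvL} keep the hull in a balanced search tree in $O(\log^2 n)$ time per update. Such a \emph{hull tree} is the most useful form of the hull. If the hull has $h$ vertices, the tree reports them in $O(h)$ time and answers the standard queries (extreme points, tangents, intersection with a line, containment) in $O(\log h)$ time. Faster structures~\cite{Chan,BJ} give up the hull tree, and reach $O(\log n)$ amortized update time, which is optimal for logarithmic queries.

For a simple path that changes only at its ends, Friedman, Hershberger, and Snoeyink~\cite{FHS} obtained $O(\log n)$ amortized update time. Brewer, Brodal, and Wang~\cite{BBW} reduced this to $O(1)$ in the worst case, with standard queries in $O(\log n)$ time and hull reporting in $O(h+\log n)$ time. They retrieve a hull tree in $O(\log n)$ time if the path is monotone, but need $O(\log n\log\log n)$ time for a simple path. The obstacle, which they call the \emph{path-challenge}, is that the hulls of two consecutive subpaths may overlap. Their common tangents are then found by a nested binary search, in $O(\log a\cdot\log b)$ time for sizes $a$ and $b$.

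A second line of work asks for the hull tree of an arbitrary \emph{subpath} of a fixed path. After $O(n\log n)$ preprocessing, Guibas, Hershberger, and Snoeyink~\cite{GHS} achieve $O(\log n\log\log n)$ time with linear space, or $O(\log n)$ time with $O(n\log\log n)$ space. Wang~\cite{Wang20} achieves $O(\log n)$ time with linear space, and his preprocessing is linear once the vertices are sorted by $x$-coordinate. Both avoid the nested search by aligning all hulls with this sorted order. With constant time per update, no such order can be maintained.

\subsection{Our results}

We solve both problems with one linear-space data structure (Theorem~\ref{thm:main}). Insertions and deletions at either end take $O(1)$ worst-case time. The hull tree of any subpath of $m$ vertices is retrieved in $O(\log m)$ worst-case time, however long the path is. Paths can be concatenated in $O(1)$ amortized time. The subpath and concatenation bounds appear to be new even for monotone paths. Table~\ref{tab} compares the results.

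We also show that with constant-time insertions the retrieval time cannot be improved. Moreover, logarithmic retrieval rules out constant worst-case time for concatenation, and it rules out constant amortized update time if paths may also be split (Corollary~\ref{cor:lower}).

\begin{table}[t]
\centering\small
\caption{Linear-space structures for simple paths. $O_A$ marks an amortized bound, and $m$ is the size of the queried subpath. A dash means that the operation is not provided.}
\label{tab}
\medskip
\begin{tabular}{lccccc}
Reference & Construction & Updates & Concatenate & Range & Hull tree\\
\hline
\multicolumn{6}{l}{\textbf{Static path}}\\
Guibas et al.~\cite{GHS} & $O(n\log n)$ & -- & -- & subpath & $O(\log n\log\log n)$\\
Wang~\cite{Wang20} & sorting${}+O(n)$ & -- & -- & subpath & $O(\log n)$\\
\multicolumn{6}{l}{\textbf{Dynamic path}}\\
Friedman et al.~\cite{FHS} & $O(n\log n)$ & $O_A(\log n)$ & -- & whole & --\\
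Brewer et al.~\cite{BBW} & $O(n)$ & $O(1)$ & -- & whole & $O(\log n\log\log n)$\\
\emph{New (Theorem~\ref{thm:main})} & $O(n)$ & $O(1)$ & $O_A(1)$ & subpath & $O(\log m)$\\
\hline
\end{tabular}
\end{table}

Two ideas overcome the path-challenge. The first is a tangent search that takes $O(\log b+\log^2a)$ time for hulls of sizes $a\le b$. A small piece of the path can therefore be added to a large one in logarithmic time. The second handles two large pieces. We cut the path into blocks, and label each hull edge that joins two blocks with how far its line supports the \emph{older} blocks. Such a label never has to be revised, and it replaces the inner binary search by one comparison. We show that any interval of blocks can be assembled from $O(1)$ stored pieces, in an order in which the labels always apply.

The other ingredients are known. We use the helper points of~\cite{GHS}, the table of overlapping power-of-two intervals from range minimum queries~\cite{BF}, and path copying~\cite{DSST}. Our hierarchy of blocks resembles a finger tree~\cite{HP}. Its schedule is a form of Kaplan and Tarjan's recursive slowdown~\cite{KT}, which Brewer et al.~\cite{BBW} also use.

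\subsection{Other related work}

Common tangents of disjoint convex polygons can be found in logarithmic time~\cite{OvL,KS}. For two $n$-gons whose boundaries may cross twice, Guibas et al.~\cite{GHS} proved an $\Omega(\log^2 n)$ lower bound, so large hulls cannot be merged faster without extra information. Kirkpatrick and Snoeyink~\cite{KS} bound the extra logarithmic factor by the logarithm of the size of the intersection or union. For queue-like updates, see Bus and Buzer~\cite{BB} on simple paths and Wang~\cite{Wang23} on monotone paths. Bannister et al.~\cite{Bannister} consider a static sequence of arbitrary points, and report the hull of a window of $m$ points in $O(h\log^2m)$ time.

\paragraph{Notation.}
We work on the real RAM and assume that a word can hold the number of operations performed. As in~\cite{BBW}, no three vertices of a path are collinear, and the user guarantees that paths stay simple. We picture a path with its rear end on the left and its front end on the right. The words ``left'' and ``right'' refer to this order and not to coordinates. A subpath $X$ is identified with its vertex set, and $\ch(X)$ is its convex hull. For a direction (unit vector) $u$, let $\sigma_X(u)=\max_{p\in X}\langle p,u\rangle$. The \emph{normal} of a hull edge is its outward normal. A point is \emph{beyond} the edge if it is strictly on the outer side of the edge's line. We write $\log x$ for $\max\{1,\log_2x\}$.

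The operations \IF, \DF, \IRR, and \DRR\ add or remove a vertex at an end of a path. \CON\ joins the front end of one path to the rear end of another by an edge. \HTR\ is given pointers to the first and last vertex of a subpath and returns the hull tree of that subpath. The tree is read-only and remains valid until the next update.

\paragraph{Outline.}
Section~\ref{sec:merge} shows how to merge two hulls, and Section~\ref{sec:blocks} develops the structure for blocks. Section~\ref{sec:path} proves the main theorem. The lower bounds are in Section~\ref{sec:lower}.

\section{Merging two hulls}
\label{sec:merge}

The hull tree of $X$ is an AVL tree of the edges of $\ch(X)$, sorted by the angle of their normals from a fixed reference direction. An edge points to its two vertices. A segment has two edges, and for a single vertex we store just the vertex. The tree finds an extreme vertex, and hence $\sigma_X(u)$, in $O(\log|X|)$ time. All splits and joins use path copying, so they take logarithmic time and space and leave their arguments intact.

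We will need the leftmost and rightmost hull vertices in path order. For this, each node records the position along the path of the initial vertex of its edge, as an offset from the position recorded at its parent (at the root, from the start of $X$). It also records the least and greatest offsets in its subtree, relative to itself. These fields survive splits and joins at no asymptotic cost, and shifting all positions changes only the root. Whenever we merge two subpaths, we will know the offset between their starting points.

\subsection{Basic lemmas}

Two subpaths $X,Y$ of a simple path are \emph{neighbors} if $X\cup Y$ is a subpath and neither contains the other. Thus they are consecutive or overlap. Define
\[
W(X,Y)=\{u:\sigma_X(u)>\sigma_Y(u)\}.
\]
The next lemma is essentially due to Chazelle and Guibas~\cite{CG} and Guibas et al.~\cite{GHS}. We include a proof because we allow overlap.

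\begin{lemma}\label{lem:arc}
Let $X,Y$ be neighbors, and let $W=W(X,Y)$.
\begin{enumerate}
\item $W$ is empty, the whole circle, or an open arc. In the last case, each endpoint of $W$ is the normal of an edge of $\ch(X\cup Y)$ that joins $X\setminus Y$ to $Y$. We call these two edges the \emph{bridges}.
\item Let $z$ be the vertex of $\ch(Y)$ nearest to $X\setminus Y$ along the path. If $W\ne\emptyset$, then $W$ contains the normal of an edge of $\ch(Y)$ at $z$ (or, if $|Y|=1$, one of the four axis directions).
\end{enumerate}
\end{lemma}
\begin{proof}
The subpath $A=X\setminus Y$ is disjoint from $Y$, and $u\in W$ exactly when every vertex of $X\cup Y$ that is extreme in direction $u$ belongs to $A$. Two disjoint curves in a convex polygon cannot connect alternating pairs of boundary points. Hence the vertices of $\ch(X\cup Y)$ that belong to $A$ are consecutive, which gives the first statement.

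The second statement is clear for $|Y|\le2$. Otherwise, let $z',z''$ be the hull vertices adjacent to $z$. Walk along the path from $z$ toward a vertex of $A$ outside $\ch(Y)$. The portion of $Y$ between $z'$ and $z''$ is disjoint from this walk, by the choice of $z$. By the same fact about alternating pairs, the walk first leaves $\ch(Y)$ through $zz'$ or $zz''$, at a point other than $z'$ and $z''$. The next vertex of the walk is beyond one of these two edges, and so it belongs to $A$.
\end{proof}

A \emph{search arc} is a closed arc $J$ of directions that has one endpoint in $W$, has its other endpoint outside $W$, and contains exactly one endpoint $u^*$ of $W$. To \emph{test} a direction $u$ interior to $J$ is to decide whether $u\in W$ and to move the corresponding endpoint of $J$ to $u$. The result is a smaller search arc for the same $u^*$. Once no normal of $\ch(X)$ or $\ch(Y)$ is interior to $J$, each hull has one vertex that is extreme throughout $J$, and these two vertices span the bridge with normal $u^*$. We always test the reference direction first if it is interior to $J$. We may therefore treat $J$ as an interval in the order of the hull trees.

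\begin{lemma}\label{lem:reduce}
Given the hull trees of neighbors $X,Y$ with at most $b$ vertices each, we can compute the hull tree of $X\cup Y$ in $O(\log b)$ time plus the time to find the bridges of at most two search arcs. Its edges are these bridges and edges of the two given trees.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arc}(2), $O(1)$ extreme vertex queries find a direction $u_1\in W(X,Y)$ or show that this set is empty. In the latter case we return the tree of $Y$. Symmetrically, we find $u_2\in W(Y,X)$ or return the tree of $X$. The two arcs between $u_1$ and $u_2$ are search arcs, one for each endpoint of $W=W(X,Y)$. The new hull consists of the two bridges, the edges of $\ch(X)$ with normals in $W$, and the edges of $\ch(Y)$ with normals outside the closure of $W$. We assemble it by $O(1)$ splits and joins.
\end{proof}

\subsection{Hulls of different sizes}

A nested binary search pays for a full search in one tree at every step in the other. We instead let the small tree guide several steps in the large tree, and check the guidance only afterward.

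\begin{lemma}\label{lem:unbalanced}
Let $X,Y$ be neighbors with at most $b$ vertices each, given by their hull trees. Let $J$ be a search arc such that one of the two hulls has at most $a$ normals interior to $J$. Then the bridge of $J$ can be found in $O(\log b+\log^2a)$ time.
\end{lemma}
\begin{proof}
Split off these at most $a$ edges into a tree $T$ of height $s=O(\log a)$, and let $T'$ be the tree of the other hull. Testing the normal of a given edge of $T'$ now takes $O(\log a)$ time, since only a search in $T$ is needed.

We keep a node $w$ of $T$ and a node $v$ of $T'$, initially the roots. In each tree, all normals interior to $J$ lie in the subtree of the kept node. Whenever the normal at $w$ is not interior to $J$, we move $w$ to the appropriate child. If either subtree is empty, that hull has a fixed extreme vertex on $J$. We find this vertex and finish by a binary search in the other tree with constant-time tests, in $O(\log b)$ time.

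Otherwise we perform an \emph{iteration}. Let $z$ be the normal at $w$. Search for $z$ in $T'$, starting at $v$, and stop after $s$ steps or at an empty subtree. Let $v'$ be the place reached. Let $u^-\le z$ be the normal at the last node where this search went right, and $u^+\ge z$ the normal at the last node where it went left; a missing one counts as $-\infty$ or $+\infty$, respectively. Test each of $u^-$ and $u^+$ that is interior to $J$. Afterward neither is interior to $J$, so there are two cases.
\begin{itemize}
\item The interior of $J$ lies between $u^-$ and $u^+$. Then we set $v=v'$, so $v$ descends $s$ levels or becomes empty.
\item The interior of $J$ is disjoint from $[u^-,u^+]$. Then $z$ is no longer interior to $J$, so $w$ descends.
\end{itemize}
We may take $s=\Theta(\log a)$. There are $O(s+(\log b)/s)$ iterations, each of which takes $O(s)$ time.
\end{proof}

\begin{corollary}\label{cor:merge}
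The hull trees of neighbors with $a\le b$ vertices can be merged in $O(\log b+\log^2a)$ time.
\end{corollary}

\paragraph{Remark.}
The $O(\log n\log\log n)$ retrieval time in~\cite{BBW} comes from merging a large hull with two hulls of size $O(\log^2n)$. Corollary~\ref{cor:merge} already lowers it to $O(\log n)$. Arbitrary subpaths require merging two large hulls, to which we turn next.

\section{Sequences of blocks}
\label{sec:blocks}

Fix an integer $\lambda\ge1$ and let $L=2^\lambda$. In this section a simple path is divided into consecutive vertex-disjoint subpaths called \emph{blocks}. Each block comes with its hull tree and has at most $B$ vertices, where $\log^2B=O(\lambda)$. We \emph{push} and \emph{pop} whole blocks at either end. Any $L$ blocks have $2^{O(\lambda)}$ vertices, so on this scale an extreme vertex query takes $O(\lambda)$ time and a merge by Corollary~\ref{cor:merge} takes $O(\lambda^2)$ time.

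\subsection{Block deque}

\begin{lemma}\label{lem:deque}
There is a ``Block Deque'' data structure, using $O(\lambda^2)$ space per block, that supports the following operations.
\begin{enumerate}
\item Push or pop a block at either end: $O(\lambda^3)$ time.
\item Given the first and last of at most $L$ consecutive blocks, return the hull tree of their union: $O(\lambda)$ time.
\end{enumerate}
A query may be run while a push or pop of a block outside its interval is suspended.
\end{lemma}

\paragraph{Structure of the block deque.}
Blocks have consecutive integer positions, and $[i,j]$ denotes the union of the blocks at positions $i,\dots,j$. Each block also records the offset of its first vertex from an arbitrary origin, and the time at which it was pushed. Thus we can tell which of two blocks is \emph{older}. Because blocks are pushed only at the ends, we have the following property.
\begin{quote}
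$(*)$ For every time $\tau$, the present blocks that were pushed no later than $\tau$ form an interval.
\end{quote}

For each $0\le t\le\lambda$ and each interval of $2^t$ present blocks, we store its hull tree as an \emph{entry}. An entry is linked with its two end blocks, and each block keeps these links in arrays indexed by $t$. The entries support binary search from a given block: for $t=\lambda,\dots,0$, we try to advance over the next $2^t$ blocks. Two further kinds of information are recorded during a push.

\paragraph{Push.}
We describe pushing a block $y$ on the right; the left is symmetric. For $t=1,\dots,\lambda$, while there are enough blocks, we create the entry $Q=[y-2^t+1,y]$ by merging the entries of its two halves.

Each of the at most two bridges $e$ of this merge receives a \emph{label} $\rho(e)$. Starting from $Q$, extend to the left over as many blocks as possible, up to $2L-1$, without including a vertex beyond $e$. The label is the leftmost position reached. It is found by binary search with $\lambda+1$ extreme vertex queries on entries, in $O(\lambda^2)$ time, and it never changes. By induction, an edge of an entry is labeled exactly when its endpoints are in different blocks. Each tree node also points to the last labeled edge in its subtree.

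Next, if block $y-1$ exists, consider the maximal interval $[z,y-1]$ that contains no block younger than $y-1$. If it has at most $L$ blocks, we store its hull tree with $y$ and call it the \emph{core} of $y$. By $(*)$, a binary search finds $z$. The tree is obtained by merging $O(\lambda)$ entries.

In total a push performs $O(\lambda)$ merges and label computations, which takes $O(\lambda^3)$ time. Each merge leaves $O(\lambda)$ new nodes, so a push adds $O(\lambda^2)$ space.

\paragraph{Pop.}
We delete the core of the block and the $O(\lambda)$ entries that contain it, and free the nodes that were created for them. The nodes created for an entry are shared only by entries and cores that contain its interval. Cores of other blocks may become invalid, but we will only read a core if none of its blocks has been popped since it was built.

\paragraph{Extending a hull.}
The labels allow us to add any number of younger blocks to a known hull.

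\begin{lemma}\label{lem:extend}
Let $i\le x<j$, where $[i,j]$ has at most $L$ blocks and block $x+1$ is younger than every block of $[i,x]$. From the hull tree of $[i,x]$ we can compute that of $[i,j]$ in $O(\lambda)$ time. The symmetric statement holds for extending to the left.
\end{lemma}
\begin{proof}
By $(*)$, each block $q$ with $x<q\le j$ is younger than all of $[i,q-1]$. Cover $[x+1,j]$ by one entry or by two entries of equal length, possibly overlapping, and add them from left to right. Each step merges an interval $X$ that starts at $i$ with an entry $Y\subseteq[x+1,j]$, and these are neighbors. By Lemma~\ref{lem:reduce}, it suffices to find the bridge of a search arc $J$ in $O(\lambda)$ time.

Let $e$ be a labeled edge of $Y$, with normal $u$. It was created for an entry $Q\subseteq Y$. The youngest block of $Q$ is its rightmost block $q$, so $e$ was labeled when $q$ was pushed on the right. The blocks now in $[i,q-1]$ are older than $q$, so they were all present then. Since no vertex of $Y$ is beyond $e$,
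\[
u\in W(X,Y)\iff\text{some vertex of $X$ is beyond $e$}\iff\rho(e)>i .
\]
Thus a labeled normal of $Y$ can be tested in constant time.

We now descend the tree of $Y$. At a node, let $f$ be the last labeled edge of its left subtree, and test the normal of $f$ if it is interior to $J$. If this normal is now at or after the end of $J$, go left. Otherwise, or if $f$ does not exist, the left subtree has no labeled normal interior to $J$. In that case, test the node's own edge if it is labeled and its normal is interior to $J$, and go right. After $O(\lambda)$ steps no labeled normal of $Y$ is interior to $J$.

The edges of $\ch(Y)$ whose normals are still interior to $J$ form a chain, and each has both endpoints in one block. Hence the whole chain lies in one block and has at most $B$ edges. Lemma~\ref{lem:unbalanced} finds the bridge in $O(\lambda+\log^2B)=O(\lambda)$ time.
\end{proof}

\paragraph{Query.}
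Let the query be $[i,j]$ with $i<j$; a single block has its tree already. By symmetry, assume that block $i$ is older than block $j$. By binary search, find the first block $y$ in $[i+1,j]$ that is younger than $i$. It is younger than all of $[i,y-1]$. By Lemma~\ref{lem:extend}, it suffices to obtain the hull tree of $[i,y-1]$, and we have it if $y-1=i$.

Otherwise block $y-1$ is older than block $i$. Find the maximal interval $[z,y-1]$ with no block younger than $y-1$. Then $z>i$. Block $y$ was pushed on the right, and all the blocks now in $[i,y-1]$ were present at that time. Therefore the core of $y$ is exactly the hull tree of $[z,y-1]$, and none of its blocks has been popped. Block $z-1$ is younger than all of $[z,y-1]$, so Lemma~\ref{lem:extend} extends the core to $[i,y-1]$.

The query takes $O(\lambda)$ time. We confine its binary searches to $[i,j]$, so it reads only entries and cores inside $[i,j]$, and a suspended update of another block does not affect it. This proves Lemma~\ref{lem:deque}.

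\subsection{Catenable block deque}

Concatenation would destroy property $(*)$. Since queries are short, however, it is enough to cover the sequence by overlapping block deques.

\begin{lemma}\label{lem:cat}
The operations of Lemma~\ref{lem:deque} can be supported, with the same guarantees, together with the following.
\begin{enumerate}
\item Given two blocks, decide whether the interval between them has at most $L$ blocks: $O(1)$ time.
\item Concatenate two nonempty sequences of $a$ and $b$ blocks: $O(\lambda^3\min\{a,b,L\})$ time.
\end{enumerate}
The space bound excludes block deques that have been discarded.
\end{lemma}
\begin{proof}
We cover the sequence by a list of intervals, called \emph{parts}, each stored in its own block deque. Consecutive parts share exactly $L$ blocks. If there are several parts, the first and last have more than $L$ blocks, and all others have at least $2L$. Hence each block lies in at most two parts, and any interval of at most $L$ blocks lies within one part. A block is linked with its copies in these parts. Comparing the positions of the copies of two blocks performs the constant-time test, and also identifies a part in which to run a query. To discard a part we only mark it, and links into marked parts are ignored.

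A push goes to the part at that end. So does a pop, unless there are several parts and this one has exactly $L+1$ blocks. In that case we discard the part instead.

Consider a concatenation. If one sequence has fewer than $2L$ blocks, we discard its parts and push its blocks onto the other sequence. Otherwise, we first make the first part of the right sequence at least $2L$ blocks long. If it is shorter, we discard it and push its unshared blocks onto the second part. That part either had at least $2L$ blocks already or is now the whole right sequence. Then we push the first $L$ blocks of the right sequence onto the last part of the left sequence, which thereby gets more than $2L$ blocks. Finally we link the two lists. This uses $O(L)$ pushes and restores the conditions on the parts.
\end{proof}

\section{The simple path problem}
\label{sec:path}

We can now prove our main result.

\begin{theorem}\label{thm:main}
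An initially empty collection of simple paths, with $n$ vertices in total, can be maintained in $O(n)$ space by a deterministic data structure that supports the following operations.
\begin{enumerate}
\item \IF, \DF, \IRR, \DRR: $O(1)$ worst-case time.
\item \HTR\ for any subpath of $m$ vertices: $O(\log m)$ worst-case time. The tree has height $O(\log h)$, where $h$ is the size of the hull of the subpath.
\item \CON: $O(1)$ amortized time, and $O(s/\log^2s)$ worst-case time when the shorter path has $s$ vertices.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
It follows that standard queries on any subpath take $O(\log m)$ time, and that its hull can be reported in $O(h+\log m)$ time. With subtree sums, the size and the area of the hull also take $O(\log m)$ time. Inserting the vertices of a static path one by one builds the structure in $O(n)$ time.

\subsection{Structure}

We will run computations a few steps at a time. There is an integer constant $\gamma\ge1$ such that a suspended computation can be advanced by $t\ge1$ steps in at most $\gamma t$ steps: we keep its registers in memory and interpret it with a step counter. The computation may itself be advancing another one, in which case the overheads multiply. To absorb them we use the constant branching factor $D=16\gamma$. Note that $\gamma$ does not depend on $D$, which is only a number stored in memory.

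Each path is organized in \emph{levels} $r=0,1,2,\dots$. Level $r$ holds a doubly linked sequence $S_r$ of consecutive \emph{$r$-blocks}. The $0$-blocks are the single vertices, and $S_0$ is the whole path. An $(r+1)$-block is the union of at least $D$ and fewer than $2D$ consecutive $r$-blocks, its \emph{children}. Every block stores its hull tree, its children, and its parent if it has one. An $r$-block has between $D^r$ and $(2D)^r$ vertices. We may therefore store $S_r$ by Lemma~\ref{lem:cat} with
\[
\lambda_r=(r+1)^3\qquad\text{and}\qquad L_r=2^{\lambda_r}.
\]
Only nonempty levels are stored.

If $S_{r+1}$ is nonempty, the children of its blocks form an interval of $S_r$. The numbers of $r$-blocks to the left and to the right of this interval are the two \emph{margins} of level $r$. A \emph{level-$r$ update} pushes or pops a block of $S_r$. These updates are grouped into \emph{rounds} of $D$. At the start of each round of level $r$, the following invariants hold.
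\begin{enumerate}
\item If $S_{r+1}$ is nonempty, both margins lie between $2D$ and $7D$.
\item If $S_{r+1}$ is empty, then $|S_r|\le12D$.
\end{enumerate}

\subsection{Insertions and deletions}

An insertion or deletion is a level-$0$ update. At the start of each round, level $r$ plans a \emph{job}, which consists of at most two level-$(r+1)$ updates and is carried out during the round.
\begin{itemize}
\item If $S_{r+1}$ is empty and $|S_r|\ge7D$, the job groups the middle $D$ blocks of $S_r$ into an $(r+1)$-block and pushes it.
\item If $S_{r+1}$ is nonempty, then on each side whose margin exceeds $6D$, the job groups the innermost $D$ blocks of the margin and pushes the new block. After that, on each side whose margin is below $3D$, it pops a block of $S_{r+1}$, if one remains.
\end{itemize}

\begin{lemma}\label{lem:inv}
Once the job is finished and at most $D$ level-$r$ updates of the round have been performed, the invariants hold again. No $r$-block is popped during a round in which it has or acquires a parent.
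\end{lemma}
\begin{proof}
First consider the job alone. If it leaves $S_{r+1}$ nonempty, both margins end between $3D$ and $6D$. If $S_{r+1}$ was empty and stays empty, then $|S_r|<7D$. If the job empties $S_{r+1}$, it made no push. Then either it popped one block and $|S_r|<3D+2D+6D$, or it popped two and $|S_r|<3D+4D+3D$. The level-$r$ updates change each margin, and $|S_r|$, by at most $D$, which gives the invariants. A block that has or acquires a parent has at least $2D$ blocks on each side when the round starts, so these updates do not reach it.
\end{proof}

A level-$r$ update has two stages. The first stage changes $S_r$. For a push, we build the hull tree of the new block by merging those of its children, set their parent pointers, push the block by Lemma~\ref{lem:cat}, and finally mark it \emph{active}. For a pop, we first mark the block inactive and then remove it. This stage, together with the planning of a job, takes $O(\lambda_r^3)$ time. We bound this crudely by $K2^r$ steps for a constant $K$.

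Let $C_r=2(K+\gamma)2^r$. The second stage advances the job of the current round by $\lceil 2C_{r+1}/D\rceil$ steps, or to its end. Since $C_{r+1}=2C_r$ and $D=16\gamma$, a level-$r$ update takes at most
\[
K2^r+\gamma\lceil 2C_{r+1}/D\rceil\;\le\;K2^r+\gamma+C_r/4\;\le\;C_r
\]
steps. This holds on every level. A job therefore needs at most $2C_{r+1}$ steps, and so it finishes within its round, as Lemma~\ref{lem:inv} requires. In particular, each insertion or deletion takes at most $C_0=O(1)$ steps.

\subsection{\HTR}

When a query arrives, each level has at most one unfinished update. The active blocks of a level are consecutive, and Lemma~\ref{lem:cat} can be applied to any interval of them. All $0$-blocks are active, and by Lemma~\ref{lem:inv} so are the children of active blocks. Since the start of its round, level $r$ has seen at most $D$ updates, and $S_{r+1}$ has lost at most one block on each side. Hence only $O(1)$ active $r$-blocks have no active parent.

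We start with $r=0$ and the interval of $0$-blocks given by the query. If the current interval has at most $L_r$ blocks, we obtain its hull tree from Lemma~\ref{lem:cat} and stop. Otherwise we \emph{peel} blocks off its left end until it starts with the first child of an active block. We also peel blocks off its right end until it ends with the last child of an active block. Only $O(1)$ blocks are peeled. If nothing remains, we stop. Otherwise the remainder is an interval of active $(r+1)$-blocks, and we continue with it on level $r+1$.

Suppose we stop on level $r$. If $r\ge1$, the interval on level $r-1$ had more than $L_{r-1}=2^{r^3}$ blocks, so $r^3<\log m$. Thus
\[
\lambda_r=(r+1)^3=O(\log m),
\]
and the query of Lemma~\ref{lem:cat} takes $O(\log m)$ time.

The blocks peeled on one side are $O(r+1)$ consecutive blocks with $2^{O(r+1)}$ vertices in total. By Corollary~\ref{cor:merge}, merging them one at a time takes $O((r+1)^3)=O(\log m)$ time. It remains to merge the left piece, the middle piece, and the right piece, omitting any that is empty. In each of these two merges, one argument has $2^{O(r+1)}$ vertices. By Corollary~\ref{cor:merge} again, they take $O(\log m+(r+1)^2)=O(\log m)$ time. The result is an AVL tree on the hull edges, so its height is $O(\log h)$.

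\subsection{\CON}

We concatenate two nonempty paths level by level, starting with $r=0$. When we reach level $r$, neither path has an unfinished level-$r$ update. We first run the level-$r$ jobs of both paths to completion and end their rounds. By Lemma~\ref{lem:inv}, the invariants now hold on level $r$. There are two cases.
\begin{enumerate}
\item One of the paths has $S_{r+1}=\emptyset$, and so it has at most $12D$ blocks on level $r$. We discard its block deques on this level, start a new round in the other path, and push these blocks onto the other path by complete level-$r$ updates. This ends the operation.
\item Both paths have $S_{r+1}\ne\emptyset$. We concatenate their sequences $S_r$ by Lemma~\ref{lem:cat}. The two margins that meet at the junction contain between $4D$ and $14D$ blocks in total. We divide these blocks into at most $14$ groups of size between $D$ and $2D-1$, and push the groups onto the left path by complete level-$(r+1)$ updates. Then we concatenate on level $r+1$. The outer margins are unchanged, so the invariants hold, and we start a new round on level $r$.
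\end{enumerate}

\paragraph{Worst-case time.}
Let the shorter path have $s$ vertices. We reach level $r$ only if $D^r\le s$. Finishing jobs and performing complete updates costs $O(2^r)$ on level $r$, which sums to $O(\sqrt s)$ because $D\ge4$. On level $r$ the shorter path contributes at most $s/D^r+14=O(s/D^r)$ blocks. Hence the calls to Lemma~\ref{lem:cat} cost
\[
O\Bigl(\sum_{r}(r+1)^9\min\{L_r,\;s/D^r\}\Bigr).
\]
Let $r_0=\lfloor(\frac12\log_2s)^{1/3}\rfloor$. For $r<r_0$ we have $L_r\le\sqrt s$, so these terms sum to $O(\sqrt s\log^4s)$. The terms with $r\ge r_0$ sum to $O(s/2^{r_0})$. The total is $O(s/\log^2s)$.

\paragraph{Amortized time.}
Give a path of $k$ vertices the potential $\sum_{x=1}^k1/\log_2(x+1)$. An insertion raises the potential by at most $1$, and a deletion lowers it. Concatenating paths of $s\le s'$ vertices lowers it by
\[
\sum_{x=1}^{s}\left(\frac1{\log_2(x+1)}-\frac1{\log_2(x+s'+1)}\right)=\Omega\!\left(\frac{s}{\log^2s}\right),
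\]
because $x+s'+1\ge\frac32(x+1)$. A constant multiple of the potential therefore pays for all concatenations.

\subsection{Space}

There are at most $n/D^r$ blocks on level $r$. Each of them, and each suspended level-$r$ update, occupies space polynomial in $r+1$. So the structure occupies at most $cn$ cells for a constant $c$, apart from discarded block deques.

We keep the discarded deques on a list. Each entry and core lists the nodes created for it, and a link between a block and its copy is cut when either is freed or the link is replaced. A discarded deque can thus be freed in constant time per cell. Every update or concatenation ends by freeing as many discarded cells as it allocated plus $c$ more, or all of them if fewer remain. This changes its running time by a constant factor. If discarded cells remain afterward, the total space has dropped by at least $c$, while $n$ has dropped by at most one. By induction, the total space after each operation is at most $cn$. This completes the proof of Theorem~\ref{thm:main}.

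\section{Lower bounds}
\label{sec:lower}

We use the algebraic decision tree model, in which coordinates affect the course of a computation only through sign tests. Brewer et al.~\cite{BBW} proved that updates and hull reporting cannot both take sublogarithmic time, even when the hull has constant size. The following counting argument covers concatenation as well, and it uses only monotone paths.

\begin{theorem}\label{thm:lower}
Let $q\ge1$, and let $s\ge8$ be a multiple of $4$. There are $q$ paths of $s$ vertices each such that, regardless of how they are preprocessed, some sequence of $q$ insertions, $q-1$ concatenations, and one \HTR\ requires $\Omega(q\log s)$ time.
\end{theorem}
\begin{proof}
For $t=1,\dots,q$, let $c_t=t(s+1)$, and let $\pi_t$ consist of the points $(x,-x^2)$ for the integers $x=c_t-s,\dots,c_t-1$. Choose $d_t\in\{1,\dots,s/4\}$ and insert $w_t=(c_t,\,d_t^2-c_t^2)$ at the front of $\pi_t$. Concatenate the paths in order, which gives an $x$-monotone path, and retrieve its hull tree.

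The tangent to the parabola at $x_0$ has height $(x-x_0)^2-x^2$ at abscissa $x$. For $x_0=c_t-d_t$, it passes through $w_t$. All other vertices, apart from the point of tangency, are strictly below it, since $|c_{t'}-x_0|>s/4$ for $t'\ne t$. Hence $w_t$ is adjacent on the hull to the vertex with abscissa $c_t-d_t$. This remains true after a small perturbation of the points $w_t$ into general position.

The output therefore determines $(d_1,\dots,d_q)$. The output in turn is determined by the outcomes of the sign tests, so some choice forces at least $q\log_3(s/4)$ tests.
\end{proof}

\begin{corollary}\label{cor:lower}
The following hold for any data structure for simple paths.
\begin{enumerate}
\item If insertions take $O(1)$ worst-case time, then retrieving the hull tree of $m$ vertices takes $\Omega(\log m)$ time in the worst case.
\item If, in addition, retrieval takes $O(\log n)$ time, then concatenation takes $\Omega(\log n)$ time in the worst case.
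\item If paths can also be split at a given edge, and retrieval takes $O(\log n)$ time, then some update operation takes $\Omega(\log n)$ amortized time.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement take $q=1$ in Theorem~\ref{thm:lower}. For the second take $q=s$, so that $n=\Theta(s^2)$. For the third, again take $q=s$. After the retrieval, restore the original paths by $q-1$ splits and $q$ deletions, and run the experiment $s$ times with independent choices. Including the construction, this uses $O(n)$ updates and $s$ retrievals. There are $(s/4)^{s^2}$ distinct sequences of outputs, so some sequence takes $\Omega(n\log n)$ time, of which the retrievals account for only $O(\sqrt n\log n)$.
\end{proof}

\paragraph{Remark.}
Thus the update time, the retrieval time, the space, and the amortized concatenation time in Theorem~\ref{thm:main} are optimal together. We have not determined the exact worst-case cost of a single concatenation under these bounds. It lies between $\Omega(\log n)$ and $O(n/\log^2n)$.

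\end{document}
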